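# The twist of a three-dimensional domino tiling, from one local identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milet and Saldanha proved that the twist of a domino tiling of a cylinder is an integer, does not depend on the direction used to compute it, is preserved by flips, increases by one under a positive trit, equals $P_t'(1)$ for two floors, and is additive up to a constant. We give a short, self-contained proof of the whole theorem. We extend the twist from tilings to all integer flows with the same divergence, using a correction term that vanishes on tilings. Adding a loop around a unit square then changes the twist by the flow on two edges, and the theorem follows quickly from this identity.

## 1. The theorem

Identify unit cubes with the points of $\mathbb Z^3$. Coordinate indices are taken modulo 3. Put $\sigma(p)=(-1)^{p_1+p_2+p_3}$, and call $p$ *white* if $\sigma(p)=1$ and *black* otherwise. A *domino* is an edge of $\mathbb Z^3$, oriented from white to black. A *tiling* of a finite set $R\subset\mathbb Z^3$ is a perfect matching of $R$. A *plaquette* is a unit square of the lattice; it lies in $R$ if its four corners do.

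A *cylinder* is, up to a cyclic permutation of the coordinates, a set $R=D\times I$. Here $I$ is an interval of $N$ integers, and $D\subset\mathbb Z^2$ is finite. The *base*, which is the union of the closed unit squares centred at the points of $D$, must be simply connected and have connected interior. The sets $D\times\{z\}$, $z\in I$, are the *floors*.

**Pretwists.** Given a tiling $t$ of $R$, let $v(p)$ be the unit vector of the domino covering $p$, with $v=0$ outside $R$. For $u\in\{\pm e_1,\pm e_2,\pm e_3\}$, set
$$
T^u(t)=\frac14\sum_{p}\sum_{k>0}\det\big(v(p+ku),\,v(p),\,u\big). \tag{1}
$$
Two dominoes that give a nonzero term meet only one common line parallel to $u$. Hence (1) is the sum over pairs of dominoes that defines the pretwist in [1, §4.1].

**Moves.** A *flip* replaces two dominoes on opposite sides of a plaquette by the other two sides. A *positive trit* is the image, under an orientation-preserving isometry of $\mathbb Z^3$, of the move
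$$
\{e_{i+1},\,e_i+e_{i+1}\}\ \longmapsto\ \{e_i,\,e_i+e_{i+1}\}\qquad(i=1,2,3) \tag{2}
$$
on three dominoes. This is the sign convention of [1]: the term of $T^{e_3}$ coming from the two horizontal dominoes changes from $-\frac14$ to $\frac14$.

**Two floors.** Let $N=2$. A *jewel* is a point $j\in D$ above which $t$ has a vertical domino. Put $\chi(j)=1$ if the upper cube of this domino is black, and $\chi(j)=-1$ otherwise. The horizontal dominoes project to a system $\gamma$ of closed curves avoiding the jewels. Set
$$
P_t(q)=\sum_{\text{jewels } j}\chi(j)\,q^{\operatorname{wind}(\gamma,j)},
$$
with the plane oriented by $(e_1,e_2)$. (The drawings in [1, Ch. 3] reverse both this colouring and this orientation, which leaves $P_t'(1)$ unchanged.)

**Theorem** (Milet–Saldanha; [1, Theorem 3 and Proposition 4.3], [2, Theorem 1]). *For every tiling $t$ of a cylinder $R$, the pretwists $T^{e_1}(t),T^{e_2}(t),T^{e_3}(t)$ are equal to the same integer $\operatorname{Tw}(t)$. Moreover:*

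1. *A flip does not change $\operatorname{Tw}$.*
2. *A positive trit increases $\operatorname{Tw}$ by $1$.*
3. *If $R$ has two floors, then $\operatorname{Tw}(t)=P_t'(1)$.*
4. *Suppose $R$ is the disjoint union of cylinders $R_1,\dots,R_n$, with arbitrary axes. Then there is $K\in\mathbb Z$ such that, for all tilings $t_j$ of $R_j$,*
$$\operatorname{Tw}(t_1\sqcup\dots\sqcup t_n)=K+\sum_j\operatorname{Tw}(t_j).$$

The disjointness hypothesis in part 4 is misprinted in the statement in [1], and appears correctly in the proof there.

## 2. Previous work and what is new

The proof in [1, §§4.1–4.5] and [2] runs through some thirty lemmas and propositions. For even $N$, it obtains integrality and independence of direction from perturbed projections, linking numbers and directional writhes. For odd $N$, it also constructs a special tiling of a taller cylinder from a spanning tree and analyses its twist by cases. Flips, trits and additivity have separate arguments.

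Later work gives other approaches to parts of the theorem.

- Freire, Klivans, Milet and Saldanha [3] define the twist on cubiculated manifolds, relative to a base tiling, using Seifert surfaces in refinements.
- Khesin and Saldanha [4] identify differences of twists with relative helicities. Like [3], this determines the twist up to a constant, whereas the theorem asserts that the particular sum (1) is an integer.
- Saldanha [5, §6] gives another justification of flip invariance and independence of direction, in his study of the domino group.
- Chandgotia, Sheffield and Wolfram [6] explain the twist as a quadratic form related to linking numbers.
- Bednik [7] is closest to our argument. He defines a lattice Chern–Simons sum, shows that its variation at a plaquette is proportional to the average of the field over the eight perpendicular edges, and deduces flip invariance. Equation (6) below is the analogue of his formula for the pretwists. That variation is fractional for general flows, so it does not by itself give integrality.

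**What is new** is the proof, through the following extension of the theorem. We give an explicit function $H$ on all integer flows that have the divergence of a tiling. It equals each pretwist on tilings, takes integer values, and satisfies
$$
H(f+\ell_s)-H(f)=f(m+h)+f(m-h),\qquad h=(\tfrac12,\tfrac12,\tfrac12),
$$
where $\ell_s$ is the unit loop around a plaquette $s$ with centre $m$. Pairing a plaquette with the edge displaced by $h$ is familiar from the cup product in lattice Chern–Simons theory; see [8]. The new ingredient is the local term $L$ below, which converts the eight-edge average into this integer and vanishes on tilings.

Passing to flows removes the main difficulties. Unlike tilings, any two flows on a cylinder are related by plaquette moves, and there is a simple flow of twist zero for either parity of $N$. The only outside facts we use are the elementary properties of planar winding numbers.

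## 3. The local identity

Name each edge by its midpoint. For a function $f$ on edges, regard $f(p+e_i/2)$ as the amount flowing from $p$ to $p+e_i$, and put
$$
v_i(p)=f(p+\tfrac{e_i}2)+f(p-\tfrac{e_i}2),\qquad d_i(p)=f(p+\tfrac{e_i}2)-f(p-\tfrac{e_i}2).
$$
Directly from these definitions,
$$
v_i(p+e_i)-v_i(p)=d_i(p+e_i)+d_i(p). \tag{3}
$$

Let $\sigma_R$ equal $\sigma$ on $R$ and $0$ elsewhere. A *flow on $R$* is an integer-valued $f$, supported on edges with both ends in $R$, such that
$$
d_1+d_2+d_3=\sigma_R. \tag{4}
$$
A tiling is a flow, with one unit along each domino, and then $(v_1,v_2,v_3)$ is the vector $v$ in (1).

For a flow $f$, define
$$
Q_i(f)=\sum_p\sum_{k\in\mathbb Z}\operatorname{sgn}(k)\,v_{i+1}(p+ke_i)\,v_{i+2}(p),
$$
$$
L(f)=\sum_p\,(v_1d_2+v_2d_3+v_3d_1)(p),\qquad H_i=\frac{Q_i+L}{4},
$$
where $\operatorname{sgn}(0)=0$. For a tiling $t$, expanding the determinant in (1) gives $Q_i(t)=4T^{e_i}(t)$. Also $L(t)=0$, because only one edge at each vertex carries flow. Hence
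$$
H_i(t)=T^{e_i}(t)\quad\text{for every tiling } t. \tag{5}
$$

For a plaquette $s$ spanned by $e_j,e_{j+1}$ at $p$, let $\ell_s$ send one unit along
$$p\to p+e_j\to p+e_j+e_{j+1}\to p+e_{j+1}\to p.$$
If $s$ has centre $m$, then $m\pm h$ are two edges perpendicular to $s$, attached at opposite corners of $s$.

**Lemma 1.** *Let $f$ be a flow on a cylinder $R$, and let $s$ be a plaquette in $R$ with centre $m$. For $i=1,2,3$,*
$$
H_i(f\pm\ell_s)-H_i(f)=\pm\big(f(m+h)+f(m-h)\big).
$$

*Proof.* Since $\ell_s$ vanishes on the edges $m\pm h$, it suffices to treat the plus sign. A cyclic permutation of the coordinates permutes the $Q_i$ and preserves $L$, $\sigma$ and $h$. So we may assume that $s$ is perpendicular to $e_3$, the axis of $R$ being arbitrary.

The corners of $s$ are $c=m+\frac12(a,b,0)$ with $a,b=\pm1$. Write $\sum_c$ for the sum over these four corners, and $\delta$ for the change caused by adding $\ell_s$. The only values of $v_j$ and $d_j$ that change are
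$$
\delta v_1(c)=-b,\qquad \delta v_2(c)=a,\qquad \delta d_1(c)=ab,\qquad \delta d_2(c)=-ab .
$$
We first show that
$$
\delta Q_1=\delta Q_2=\delta Q_3=\sum_c v_3(c). \tag{6}
$$

The coefficient of $v_3(p)$ in $\delta Q_1$ is the sum of $a\operatorname{sgn}(c_1-p_1)$ over the corners on the line $p+\mathbb Ze_1$. If this line contains corners, it contains two adjacent ones. Their terms add up to $1$ if $p$ is one of them, and cancel otherwise. This proves (6) for $Q_1$. The same argument, with $b\operatorname{sgn}(c_2-p_2)$ and the line $p+\mathbb Ze_2$, proves it for $Q_2$.

In $\delta Q_3$ there is no second-order term, because $\operatorname{sgn}(0)=0$. Using (3) and then (4),
$$
\begin{aligned}
\delta Q_3&=\sum_k\operatorname{sgn}(k)\sum_c(av_1+bv_2)(c+ke_3)\\
&=\sum_k\operatorname{sgn}(k)\sum_c(d_1+d_2)(c+ke_3)\\
&=\sum_k\operatorname{sgn}(k)\sum_c(\sigma_R-d_3)(c+ke_3).
\end{aligned}
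$$
For each $k$ we have $\sum_c\sigma_R(c+ke_3)=0$. Indeed, if the axis of $R$ is $e_3$, the four points are all in $R$ or all outside it. Otherwise they form two pairs of neighbours along the axis, and each pair lies wholly in $R$ or wholly outside it. The remaining sum telescopes:
$$
-\sum_k\operatorname{sgn}(k)\,d_3(c+ke_3)=f(c+\tfrac{e_3}2)+f(c-\tfrac{e_3}2)=v_3(c).
$$
This proves (6).

Next, expanding $L$ gives
$$
\delta L=\sum_c\big(-b\,d_2-ab\,v_1+a+a\,d_3+ab\,v_3\big)(c).
$$
Here $\sum_c a=0$, and (3) gives $\sum_c ab\,v_1(c)=\sum_c b\,d_1(c)$. By (4), $-b(d_1+d_2)=b\,d_3-b\sigma$ at each corner, and $\sum_c b\,\sigma(c)=0$. Therefore
$$
\delta L=\sum_c\big((a+b)\,d_3+ab\,v_3\big)(c).
$$
Adding (6), we obtain
$$
4\,\delta H_i=\sum_c\big((1+ab)\,v_3+(a+b)\,d_3\big)(c).
$$
The two corners with $a\ne b$ contribute nothing. The corner $a=b=1$ contributes $2(v_3+d_3)=4f(m+h)$. The corner $a=b=-1$ contributes $2(v_3-d_3)=4f(m-h)$. ∎

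## 4. Two facts about flows

In this section we take the axis of the cylinder to be vertical, that is, $R=D\times I$. The first fact is standard.

**Lemma 2.** *Any two flows on a cylinder $R$ differ by an integer combination of loops $\ell_s$ with $s$ in $R$.*

*Proof.* Their difference has zero divergence. Working from the top down, add loops around vertical plaquettes in $R$ to clear every horizontal edge above the bottom floor. Zero divergence then forces every vertical edge to be clear too. What remains is a sum $\gamma$ of closed paths in the bottom floor.

Let $w(s)$ be the winding number of $\gamma$ about the centre of a plaquette $s$ in that plane. The value of $\gamma$ on an edge is the jump of the winding number across it, so $\gamma=\sum_s w(s)\ell_s$. If $s$ has a corner $c\notin D$, then $\gamma$ misses the segment from the centre of $s$ to $c$. Hence $w(s)=\operatorname{wind}(\gamma,c)=0$, because $\gamma$ lies in the simply connected base, which misses $c$. ∎

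**Lemma 3.** *Every tileable cylinder carries a flow $f_0$ with $H_1(f_0)=H_2(f_0)=H_3(f_0)=0$.*

*Proof.* If $N$ is even, take the tiling by vertical dominoes. Every term of $Q_i$ and $L$ vanishes.

If $N$ is odd, tile all floors except the bottom one by vertical dominoes. Since $R$ is tileable, the bottom floor has equally many white and black cubes. Pair them arbitrarily. The floor is connected, so we can send one unit from each white cube to its partner along some path in the floor. The paths may overlap. Call the resulting flow $f_0$.

On the bottom floor $v_3=d_3=0$, and elsewhere $v_1=v_2=d_1=d_2=0$. So every term of every $Q_i$ vanishes, and by (4),
$$
L(f_0)=\sum_p v_1d_2=\sum_p v_1\sigma-\sum_p v_1d_1 .
$$
The first sum on the right is zero because the two ends of an edge have opposite colours. The second is $\sum_p\big(f_0(p+\frac{e_1}2)^2-f_0(p-\frac{e_1}2)^2\big)=0$. ∎

## 5. Proof of the theorem

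**Equality and integrality.** By Lemma 3, the functions $H_1,H_2,H_3$ vanish at $f_0$. By Lemma 2, every flow on $R$ is reached from $f_0$ by adding and subtracting plaquette loops. By Lemma 1, each step changes all three functions by the same integer. Thus $H_1=H_2=H_3$ is an integer-valued function $H$ on all flows on $R$. By (5), the three pretwists of a tiling $t$ equal the integer $H(t)=\operatorname{Tw}(t)$.

**1. Flips.** A flip adds $\pm\ell_s$ to a tiling $t$ in which the corners of $s$ are matched to one another. The edges $m\pm h$ touch these corners and are perpendicular to $s$, so $t(m\pm h)=0$. By Lemma 1, the twist does not change.

**2. Trits.** Formula (1) gives $T^{-u}=T^u$. An orientation-preserving lattice isometry preserves the determinants in (1) when $u$ is rotated with it; exchanging the colours only negates every $v$. So $\operatorname{Tw}$ is invariant under these isometries, and we may assume that the trit $t_0\mapsto t_1$ is (2).

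The cylinder contains $e_1,e_2,e_3$, hence also $0$. Let $s_i$ be the plaquette with corners $0,\ e_i,\ e_i+e_{i+1},\ e_{i+1}$, and let $m_i$ be its centre. Then
$$
t_0=t_1+\ell_{s_1}+\ell_{s_2}+\ell_{s_3}.
$$
The edge $m_i+h$ joins $e_i+e_{i+1}$ to $(1,1,1)$, and carries no flow in $t_1$. The edge $m_i-h$ is $-e_{i+2}/2$. None of these six edges lies on any of the three loops, so three applications of Lemma 1 give
$$
H(t_0)-H(t_1)=\sum_j t_1(-e_j/2).
$$
Since $t_1(e_j/2)=0$ for each $j$, equation (4) at the origin says that this sum is $-1$.

**3. Two floors.** This computation is essentially the one in [1, §4.7]. We have $v_3=\chi(j)$ on the two cubes above a jewel $j$, and $v_3=0$ elsewhere. Regarding the projected curves $\gamma$ as a function on the edges of $\mathbb Z^2$, we get
$$
4\operatorname{Tw}(t)=Q_1(t)=\sum_{\text{jewels }j}\chi(j)\sum_k\operatorname{sgn}(k)\Big(\gamma(j+ke_1+\tfrac{e_2}2)+\gamma(j+ke_1-\tfrac{e_2}2)\Big).
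$$
The inner sum counts the signed crossings of $\gamma$ with the four rays that start at $j\pm e_2/2$ and run in the directions $\pm e_1$. Since $\gamma$ avoids $j$, each ray contributes $\operatorname{wind}(\gamma,j)$. Hence
$$\operatorname{Tw}(t)=\sum_j\chi(j)\operatorname{wind}(\gamma,j)=P_t'(1).$$

**4. Additivity.** We may assume that every $R_j$ is tileable. For flows $f_j$ on $R_j$, the sum $f_1+\dots+f_n$ is a flow on $R$. Consider the integer
$$
K=H(f_1+\dots+f_n)-\sum_jH(f_j).
$$
Add $\pm\ell_s$ to $f_j$, where $s$ is a plaquette in $R_j$. The edges $m\pm h$ have an endpoint in $R_j$, so every $f_k$ with $k\neq j$ vanishes on them. By Lemma 1, applied in $R$ and in $R_j$, the numbers $H(f_1+\dots+f_n)$ and $H(f_j)$ change by the same amount. By Lemma 2, $K$ is therefore independent of $f_1,\dots,f_n$. Taking the $f_j$ to be tilings completes the proof. ∎

## 6. A by-product for other regions

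In [1, §4.6] the twist is extended to simply connected regions whose complement in some box can be tiled. With flows, the complement need not be tileable. For regions that are manifolds, compare [3, 4]. Call a set *balanced* if it has equally many white and black cubes.

**Corollary.** *Let $R\subset\mathbb Z^3$ be a finite tileable set such that every finite connected component of $\mathbb Z^3\setminus R$ is balanced. Then some integer-valued function on the tilings of $R$ is preserved by flips and increases by $1$ under positive trits.*

*Proof.* Choose a box $B$ with even sides that contains $R$ away from its outer layer. The components of $B\setminus R$ that miss this layer are balanced by hypothesis, and the remaining one is balanced by subtraction. Joining white cubes to black cubes by paths gives a flow $g$ on $B\setminus R$.

Take the integer-valued function $t\mapsto H(t+g)$. Since $L(t+g)=L(g)$, its differences are differences of $Q_i(t+g)/4$, for any $i$. This last quantity is given by formula (1), so the differences are unchanged when $B$, $t$ and $g$ are moved by an orientation-preserving lattice isometry, negating the flows if the colours are exchanged. The proofs of parts 1 and 2 now apply to the flow $t+g$ on $B$. ∎
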